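# General nonlocal reduction of the coupled nonlocal NLS equation for compactly supported Dbar data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal reduction of the coupled nonlocal NLS equation is characterized for Dbar data given by arbitrary distributions on two disjoint compact sets. The sets obey a topological condition, and the size of the data is not restricted. The necessary and sufficient conditions are explicit and cover both the focusing and the defocusing case. The data must split into a finite soliton part and a mirror-paired part, one half of which is free. If the two sets lie in opposite half-planes, the second part is absent, so a soliton gas of this type admits the reduction only when it is a finite multi-soliton. The number of solitons is then at most logarithmic in the total mass of the data, and the sharp constant is a condenser capacity.

## 1. Introduction

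The nonlocal nonlinear Schrödinger (nNLS) equation
$$
iq_t(x,t)=q_{xx}(x,t)-2\sigma q^2(x,t)\overline{q(-x,t)},\qquad \sigma=\mp1, \tag{1.1}
$$
and its inverse scattering transform are due to Ablowitz and Musslimani [1,2]. The symmetry relations for the discrete scattering data of the focusing equation are derived in [3], where the eigenvalues are imaginary or occur in pairs $k,-\bar k$. Multiple eigenvalues are treated in [4]. Solutions for both signs of $\sigma$ are built from double Wronskians in [5] and from a generalized Darboux transformation in [6].

The Dbar-problem allows much more general data than finitely many poles [7,8]. Densities on arcs or domains describe soliton gases [9–11], and on a quadrature domain such a gas can coincide with a finite multi-soliton [10]. Spatially symmetric KdV potentials with continuous dressing data are studied in [12].

Wang and Zhu [13] applied the Dbar method to the coupled nonlocal NLS (cnNLS) equation
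$$
iq_t=q_{xx}-2\sigma q^2\,\overline{\hat q(-x,t)},\qquad
i\hat q_t=\hat q_{xx}-2\sigma \hat q^2\,\overline{q(-x,t)}, \tag{1.2}
$$
and asked which data give $q=\hat q$, so that (1.2) becomes (1.1). They took $\sigma=-1$ and simple poles $ib_j$, $i\eta_j$, where $b_j<0<\eta_j$ and $1\le j\le N$, with constants $c_j$, $d_j$. A comparison of the extreme terms in determinant expansions led them to
$$
|c_j|^2=\frac{\prod_l(\eta_l-b_j)^2}{\prod_{s\ne j}(b_s-b_j)^2},\qquad
|d_j|^2=\frac{\prod_l(\eta_j-b_l)^2}{\prod_{s\ne j}(\eta_s-\eta_j)^2}, \tag{1.3}
$$
together with
$$
\prod_{l<l'}(\eta_l-\eta_{l'})^2=\prod_{l<l'}(b_l-b_{l'})^2. \tag{1.4}
$$

The soliton reductions in [3–6,13] assume from the start that there are finitely many poles. Here we solve the reduction problem without that assumption. Let $\mu,\nu$ be distributions supported in disjoint compact sets $K_1,K_2\subset\mathbb C$. We use the spectral transform matrix
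$$
R=\pi\begin{pmatrix}0&e^{-2i\theta}\nu\\ e^{2i\theta}\mu&0\end{pmatrix},\qquad \theta=kx-2k^2t, \tag{1.5}
$$
and the Cauchy transforms
$$
f(k)=\Big\langle\mu(z),\frac1{k-z}\Big\rangle\quad(k\notin K_1),\qquad
g(k)=\Big\langle\nu(z),\frac1{k-z}\Big\rangle\quad(k\notin K_2).
$$

For sets and functions write $K^\sharp=\{-\bar k:k\in K\}$ and $F^\sharp(k)=\overline{F(-\bar k)}$. Let $\mathbb P$ be the Riemann sphere. A compact set is *non-separating* if its complement is connected. A function *extends across* $K$ if it extends holomorphically to a neighbourhood of $K$. If $F$ is holomorphic near $K$ but off $K$, its singular part $[F]_K$ is the unique function holomorphic on $\mathbb P\setminus K$, vanishing at $\infty$, such that $F-[F]_K$ extends across $K$. It is given by a Cauchy integral around $K$.

**Theorem 1.** *Let $K_1$, $K_2$ and $K_1\cup K_2^\sharp$ be non-separating, and put $S=K_1\cap K_2^\sharp$. The solution of (1.2) generated by (1.5) satisfies $q=\hat q$ if and only if*
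$$
f=\frac{B_1}{P_1}+f_0,\qquad g=\frac{B_2}{P_2}+g_0, \tag{1.6}
$$
*where the following conditions hold.*

*(i) $P_1,P_2$ are monic polynomials of the same degree $N\ge0$, the zeros of $P_j$ lie in $K_j$, and $P_j^\sharp=(-1)^NP_j$. The polynomials $B_j$ have degree less than $N$. The functions $f_0,g_0$ are holomorphic on $\mathbb P\setminus S$ and $\mathbb P\setminus S^\sharp$, respectively, and vanish at $\infty$.*

*(ii) $P_1$ divides $P_2^2+\sigma(-1)^NB_1B_1^\sharp$, and $P_2$ divides $P_1^2+\sigma(-1)^NB_2B_2^\sharp$.*

*(iii) $g_0^\sharp=-\sigma[a^2f_0]_S$, where $a=P_1/P_2$.*

The function $f_0$ is free. If $K_1$ and $K_2$ lie on opposite sides of the real axis, as in [13], then $S$ is empty and the reduction forces $f$ and $g$ to be rational (Theorem 2). For measures we then prove that
$$
N\le(1+o(1))\operatorname{cap}(K_1,K_2)\,\log\big(\|\mu\|\,\|\nu\|\big)
$$
as the product of the total variations tends to infinity, provided the condenser capacity is positive. This constant is sharp (Theorem 3).

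For finitely many poles in opposite half-planes and $\sigma=-1$, condition (ii) is a form of the symmetry relations of [3,4], and we do not claim that case as new. It gives (1.3) without (1.4). To our knowledge, the characterization for general data, the forced rationality and the bound on $N$ are new.

Section 2 sets up the two Dbar-problems and proves their solvability. Section 3 derives the cnNLS equation and a criterion for the reduction. Theorem 1 is proved in Section 4. Section 5 treats data in opposite half-planes, and Section 6 bounds the number of solitons.

## 2. Double Dbar-problems with compactly supported data

The first Dbar-problem is $\bar\partial\psi=\psi R$ with $\psi(\infty)=I$. Its column $\psi^{[j]}$ is holomorphic on $\mathbb P\setminus K_j$, so the product $\psi R$ is defined. The integral form is
$$
\psi^{[1]}(k)=e_1+\Big\langle\mu,\frac{e^{2i\theta(z)}\psi^{[2]}(z)}{k-z}\Big\rangle,\qquad
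\psi^{[2]}(k)=e_2+\Big\langle\nu,\frac{e^{-2i\theta(z)}\psi^{[1]}(z)}{k-z}\Big\rangle. \tag{2.1}
$$

Put $\Phi=\psi e^{-i\theta\sigma_3}$. If $\phi$ is holomorphic near $K_1$, then so is $\langle\mu,(\phi(z)-\phi(k))/(k-z)\rangle$, and similarly for $K_2$. By Liouville's theorem, (2.1) is therefore equivalent to the following problem: $\psi^{[j]}$ is holomorphic on $\mathbb P\setminus K_j$, $\psi(\infty)=I$, and
$$
u=\Phi^{[1]}-f\Phi^{[2]}\ \text{ extends across }K_1,\qquad
v=\Phi^{[2]}-g\Phi^{[1]}\ \text{ extends across }K_2. \tag{2.2}
$$
In matrix form, $\Phi L^{-1}$ extends across $K_1$ and $\Phi U^{-1}$ extends across $K_2$, where
$$
L=\begin{pmatrix}1&0\\ f&1\end{pmatrix},\qquad U=\begin{pmatrix}1&g\\0&1\end{pmatrix}.
$$
This problem involves only $f$ and $g$. It makes sense for any pair that is holomorphic off $K_1$ and $K_2$, respectively.

By (2.2), $\det\psi$ extends to an entire function, which must equal $1$. Hence
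$$
\det(u,\Phi^{[2]})=1\ \text{ on }\mathbb C\setminus K_2,\qquad
\det(\Phi^{[1]},v)=1\ \text{ on }\mathbb C\setminus K_1. \tag{2.3}
$$
In particular, $\psi^{[j]}$ vanishes nowhere on $\mathbb P\setminus K_j$. A solution is unique, since for two solutions $\tilde\Phi\Phi^{-1}$ is entire and tends to $I$.

For gases of the local focusing equation, solvability is obtained from a Fredholm determinant in [11]. The next lemma assumes no symmetry of the data.

**Lemma 1.** *There is an entire function $\tau(x,t)$ on $\mathbb C^2$ such that (2.1) is solvable exactly where $\tau\ne0$, and $\psi$ is holomorphic in $(x,t)$ there. If $K_1$ and $K_2$ are non-separating, then $\tau(\cdot,t)\not\equiv0$ for every $t$.*

*Proof.* Choose bounded open sets $V_j\supset K_j$ with disjoint closures. Choose cycles $\Gamma_j\subset V_j\setminus K_j$ of index $1$ on $K_j$ and $0$ outside $V_j$. For holomorphic $\phi$, Cauchy's formula gives
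$$
\langle\mu,\phi\rangle=\frac1{2\pi i}\oint_{\Gamma_1}f\phi\,dz,\qquad
\langle\nu,\phi\rangle=\frac1{2\pi i}\oint_{\Gamma_2}g\phi\,dz. \tag{2.4}
$$
The two brackets in (2.1) define operators $T_1:A^2(V_1)\to A^2(V_2)$ and $T_2:A^2(V_2)\to A^2(V_1)$ between Bergman spaces. By (2.4), they are integrals of continuous families of rank-one operators. Thus they are trace class and entire in $(x,t)$.

Set $\tau=\det(I-T_2T_1)$. Where $\tau\ne0$, (2.1) has a solution holomorphic in $(x,t)$. Where $\tau=0$, the homogeneous equations have a nonzero row solution. This could be added to a row of any solution, so uniqueness shows that no solution exists.

Now let $K_1,K_2$ be non-separating, and suppose that $\tau(\cdot,t)\equiv0$. Locally in $x$, a Schur complement reduces $I-T_2T_1$ to a finite holomorphic matrix with zero determinant. Near a point where its rank is maximal, this matrix has a nonzero holomorphic null vector. We obtain a nonzero homogeneous row solution $(y_1,y_2)$, holomorphic for $x$ in a disc, with $y_j=O(1/k)$.

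The row $\varphi=(y_1e^{-i\theta},y_2e^{i\theta})$ satisfies the extension conditions (2.2), and so does $\varphi_x$. Therefore
$$
\varphi_1\varphi_{2,x}-\varphi_2\varphi_{1,x}=y_1y_{2,x}-y_2y_{1,x}+2iky_1y_2 \tag{2.5}
$$
is entire in $k$. It is $O(1/k)$, so it vanishes.

Suppose that neither $y_1$ nor $y_2$ vanishes identically near $k=\infty$. Let $\alpha(x)k^{-m}$ and $\beta(x)k^{-n}$ be their first Laurent terms that are not identically zero. The coefficient of $k^{1-m-n}$ in (2.5) is then $2i\alpha\beta\not\equiv0$, which is impossible. So some $y_j$ vanishes near $\infty$, and hence on the connected set $\mathbb P\setminus K_j$. The homogeneous equations make the other component vanish too, a contradiction. ∎

Following [13], the second eigenfunction is defined for real $x,t$ by
$$
\hat\psi(k;x,t)=\Lambda\,\psi^\sharp(k;-x,t)\,\Lambda^{-1},\qquad
\Lambda=\begin{pmatrix}0&1\\-\sigma&0\end{pmatrix}. \tag{2.6}
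$$
Since $\theta^\sharp(k;-x,t)=\theta(k;x,t)$, it solves problem (2.2) with the data
$$
\hat K_1=K_2^\sharp,\qquad \hat f=-\sigma g^\sharp,\qquad \hat K_2=K_1^\sharp,\qquad \hat g=-\sigma f^\sharp. \tag{2.7}
$$
A hat will mark every object belonging to this second problem.

We call $(x,t)\in\mathbb R^2$ *regular* if $\tau(x,t)\tau(-x,t)\ne0$. For non-separating $K_1,K_2$, Lemma 1 shows that at each time only a discrete set of values of $x$ is excluded. All identities between potentials are understood at regular points. Singularities already occur for one soliton [1].

## 3. cnNLS equation and a reduction criterion

We recall the dressing argument [7,13]. Write $\psi=I+\psi_1/k+\cdots$ and
$$
Q=i[\sigma_3,\psi_1]=\begin{pmatrix}0&q\\ r&0\end{pmatrix}.
$$
Since $L$ and $U$ do not depend on $(x,t)$, the matrices $\Phi_x\Phi^{-1}$ and $\Phi_t\Phi^{-1}$ are entire. They are therefore the polynomial parts of $-ik\Sigma$ and $2ik^2\Sigma$, where $\Sigma=\psi\sigma_3\psi^{-1}$. The first is $-ik\sigma_3+Q$. The relations $\Sigma^2=I$ and $\Sigma_x=[-ik\sigma_3+Q,\Sigma]$ then give
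$$
\Sigma=\sigma_3+\frac{iQ}{k}+\frac{\sigma_3(Q^2-Q_x)}{2k^2}+\cdots .
$$
Thus
$$
\Phi_x=(-ik\sigma_3+Q)\Phi,\qquad
\Phi_t=\big(2ik^2\sigma_3-2kQ+i\sigma_3(Q^2-Q_x)\big)\Phi, \tag{3.1}
$$
with compatibility condition $i\sigma_3Q_t-Q_{xx}+2Q^3=0$. From (2.6),
$$
r(x,t)=\sigma\overline{\hat q(-x,t)},\qquad \hat r(x,t)=\sigma\overline{q(-x,t)}. \tag{3.2}
$$
Hence $(q,\hat q)$ solves (1.2).

The next criterion expresses the familiar fact that a potential fixes its wave function up to a factor independent of $x$ and $t$; compare [14].

**Lemma 2.** *Let $(x_0,t_0)$ be regular. Then $q=\hat q$ if and only if, at $(x_0,t_0)$ and for $k$ near $\infty$,*
$$
\hat\psi=\psi A,\qquad A=\operatorname{diag}(a,1/a), \tag{3.3}
$$
*for some holomorphic function $a(k)$ with $a(\infty)=1$. In that case (3.3) holds at every regular point with the same $a$, and $a^\sharp=a$.*

*Proof.* If $q=\hat q$, then $Q=\hat Q$ by (3.2). The matrix $Y=\psi^{-1}\hat\psi=\sum_{n\ge0}Y_nk^{-n}$ satisfies $Y_x=-ik[\sigma_3,Y]$, that is, $Y_{n,x}=-i[\sigma_3,Y_{n+1}]$. Since $Y_0=I$, induction shows that every $Y_n$ is diagonal. Also $\det Y=1$, which gives (3.3).

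Conversely, assume (3.3) at $(x_0,t_0)$, and let a subscript $0$ denote values there. At any regular point, $\Phi\Phi_0^{-1}$ and $\hat\Phi\hat\Phi_0^{-1}$ are entire with determinant $1$. Near $\infty$,
$$
(\hat\Phi\hat\Phi_0^{-1})(\Phi\Phi_0^{-1})^{-1}=\hat\psi A^{-1}\psi^{-1}\longrightarrow I.
$$
By Liouville's theorem, (3.3) holds at that point. Then $\hat\psi_1-\psi_1$ is diagonal, so $\hat Q=Q$.

Finally, applying (2.6) to (3.3) gives $\psi=\hat\psi\operatorname{diag}(1/a^\sharp,a^\sharp)$. Hence $a^\sharp=a$. ∎

## 4. General nonlocal reduction

We now prove Theorem 1 at a fixed regular point. Steps 1 and 2 show that the reduction implies (1.6) and (i), with $P_1/P_2$ equal to the function $a$ of Lemma 2. Step 3 shows that, under (1.6) and (i), relation (3.3) with $a=P_1/P_2$ is equivalent to (ii) and (iii). By Lemma 2, these steps prove both directions.

**Step 1: the function $a$ is rational.** Assume $q=\hat q$, and put
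$$
\Omega_{ij}=\mathbb P\setminus(K_i\cup\hat K_j),\qquad i,j=1,2.
$$
These four open sets cover $\mathbb P$, because $K_1\cap K_2=\hat K_1\cap\hat K_2=\emptyset$. By hypothesis, $\Omega_{11}$ and its mirror image $\Omega_{22}$ are connected.

By (3.3) and the identity theorem, $\det(\psi^{[j]},\hat\psi^{[j]})=0$ on $\Omega_{jj}$. The columns never vanish, so there are holomorphic functions $a_{11},a_{22}$ without zeros such that
$$
\hat\psi^{[1]}=a_{11}\psi^{[1]}\ \text{ on }\Omega_{11},\qquad
\psi^{[2]}=a_{22}\hat\psi^{[2]}\ \text{ on }\Omega_{22}. \tag{4.1}
$$
On the other two sets define
$$
a_{21}=\det(\hat\psi^{[1]},\psi^{[2]})\ \text{ on }\Omega_{21},\qquad
a_{12}=\frac1{\det(\psi^{[1]},\hat\psi^{[2]})}\ \text{ on }\Omega_{12}, \tag{4.2}
$$
where $a_{12}$ is regarded as a map into $\mathbb P$.

These functions agree on overlaps. On $\Omega_{11}\cap\Omega_{21}$ and $\Omega_{22}\cap\Omega_{12}$, this follows from (4.1) and $\det\psi=1$. On $\Omega_{11}\cap\Omega_{12}$ and $\Omega_{22}\cap\Omega_{21}$, it follows from (4.1) and $\det\hat\psi=1$. The remaining overlaps, $\Omega_{11}\cap\Omega_{22}=\Omega_{12}\cap\Omega_{21}$, lie in all four sets.

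Thus $a$ extends to a holomorphic map $\mathbb P\to\mathbb P$ with $a(\infty)=1$. So $a=P_1/P_2$, with coprime monic polynomials of the same degree $N$.

A zero of $a$ lies outside $\Omega_{11}\cup\Omega_{22}\cup\Omega_{12}$, that is, in $K_1\cap K_1^\sharp$. In the same way, the poles lie in $K_2\cap K_2^\sharp$. The identity $a^\sharp=a$ gives $P_j^\sharp=(-1)^NP_j$.

**Step 2: continuation of $f$ and $g$.** The function $\det(u,\hat\Phi^{[1]})$ is holomorphic on $\Omega_{21}\cap\mathbb C$, which contains $K_1\setminus S$. At points of this set outside $K_1$, (4.1) gives
$$
\det(u,\hat\Phi^{[1]})=\det(\Phi^{[1]}-f\Phi^{[2]},\,a\Phi^{[1]})=af.
$$
Hence $f$ continues meromorphically to $\mathbb P\setminus S$, and $P_1f$ has no poles in $\mathbb C\setminus S$.

Likewise, $\det(\hat\Phi^{[2]},v)$ is holomorphic on $\Omega_{12}\cap\mathbb C\supset K_2\setminus S^\sharp$, and it equals $g/a$ there outside $K_2$. So $g$ continues meromorphically to $\mathbb P\setminus S^\sharp$, and $P_2g$ has no poles in $\mathbb C\setminus S^\sharp$. Subtracting the principal parts at the zeros of $P_1$ and $P_2$ yields (1.6) and (i).

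**Step 3: the local conditions.** Now assume only (1.6) and (i). Put $a=P_1/P_2$, and let $E_j$ be the zero set of $P_j$. The four compact sets
$$
E_1\subset K_1\cap K_1^\sharp,\qquad E_2\subset K_2\cap K_2^\sharp,\qquad S,\qquad S^\sharp
$$
are pairwise disjoint. The complement of $S$ is the union of two connected sets containing $\infty$, so $S$ is non-separating. By Janiszewski's theorem, a finite disjoint union of non-separating compact sets is non-separating. The complement of the union of the four sets is therefore connected.

The formulas $\Phi^{[1]}=u+f\Phi^{[2]}$ and $\Phi^{[2]}=v+g\Phi^{[1]}$ continue $\psi$ to a solution of (2.2) for the smaller sets $S\cup E_1$ and $S^\sharp\cup E_2$. By (2.6), $\hat\psi$ solves the second problem for the sets $S\cup E_2$ and $S^\sharp\cup E_1$. By connectedness and uniqueness, (3.3) holds if and only if $\psi A$ solves this second problem.

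Near each of the four sets, let $M\in\{L,U\}$ and $\hat M\in\{\hat L,\hat U\}$ be the triangular matrices of the two problems. Then
$$
\Phi A\hat M^{-1}=(\Phi M^{-1})W,\qquad W=MA\hat M^{-1}.
$$
The factor $\Phi M^{-1}$ extends with determinant $1$. So (3.3) holds exactly when $W$ extends across each set. By (2.7), the four matrices are
$$
\begin{aligned}
E_1:\quad LA\hat U^{-1}&=\begin{pmatrix}a&\sigma af^\sharp\\ af&a^{-1}+\sigma aff^\sharp\end{pmatrix},\\
E_2:\quad UA\hat L^{-1}&=\begin{pmatrix}a+\sigma a^{-1}gg^\sharp&a^{-1}g\\ \sigma a^{-1}g^\sharp&a^{-1}\end{pmatrix},\\
S:\quad LA\hat L^{-1}&=\begin{pmatrix}a&0\\ af+\sigma a^{-1}g^\sharp&a^{-1}\end{pmatrix},\\
S^\sharp:\quad UA\hat U^{-1}&=\begin{pmatrix}a&\sigma af^\sharp+a^{-1}g\\ 0&a^{-1}\end{pmatrix}.
\end{aligned} \tag{4.3}
$$

At $E_1$, condition (i) makes three entries holomorphic. The fourth differs by a holomorphic function from
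$$
\frac{P_2^2+\sigma(-1)^NB_1B_1^\sharp}{P_1P_2}.
$$
It extends exactly when the first condition in (ii) holds. The set $E_2$ gives the second condition in the same way.

Near $S$, the functions $a^{\pm1}$, $B_1/P_1$ and $(B_2/P_2)^\sharp$ are holomorphic. So $W$ extends exactly when $a^2f_0+\sigma g_0^\sharp$ does, and this is (iii). The condition at $S^\sharp$ is the mirror image of the condition at $S$. This proves Theorem 1. ∎

**Solutions with a continuous part.** Take a non-separating compact set $S$ with $S\cap S^\sharp=\emptyset$, and any complex measure $\mu_0$ on $S$. Take coprime $P_1,P_2$ with zeros off $S\cup S^\sharp$, and $B_1,B_2$, satisfying the polynomial conditions in (i) and (ii). Theorem 1 applies to $K_1=S\cup E_1$ and $K_2=S^\sharp\cup E_2$. Condition (iii) holds for the Cauchy transforms of $\mu_0$ and of the measure
$$
d\nu_0(-\bar z)=\sigma\,\overline{a(z)^2\,d\mu_0(z)}. \tag{4.4}
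$$
By Lemma 1, every such choice gives a solution of (1.1), however large $\mu_0$ is.

Different pairs $(f,g)$ on the same non-separating sets give different matrices $Q$. Indeed, if $\tilde Q=Q$, the proof of Lemma 2 gives $\tilde\psi=\psi A$. Step 1, with $K_j$ in place of $\hat K_j$, shows that $a$ has no zeros, so $A=I$. Then (2.2) and (2.3) make $\tilde f-f$ and $\tilde g-g$ entire, hence zero. The family (4.4) is thus infinite-dimensional when $S$ is infinite.

**A topological hypothesis is needed.** Let $m$ be holomorphic for $|k|\ge\rho$, with $m(\infty)=0$ and $|m|<1$, and put $\Delta=1+\sigma mm^\sharp$. Take $K_1=\{|k|\le\rho\}$ and $K_2=\{|k|=2\rho\}$. Let $f=m$, and let $g=-\sigma m^\sharp/\Delta$ outside $K_2$ and $g=0$ inside. These are Cauchy transforms of measures on two circles.

At $x=t=0$, problem (2.2) is solved by $\psi=LU$. Near $\infty$,
$$
\psi=\begin{pmatrix}1&-\sigma m^\sharp/\Delta\\ m&1/\Delta\end{pmatrix},\qquad
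\hat\psi=\psi\operatorname{diag}(1/\Delta,\Delta).
$$
By Lemma 2, $q=\hat q$, although $a=1/\Delta$ is in general not rational.

## 5. Reduction for data in opposite half-planes

Suppose that one support lies in the open upper half-plane and the other in the open lower half-plane. Let $K_1,K_2$ be the supports with their holes filled. Then $K_1$ and $K_2^\sharp$ are disjoint and non-separating, so Theorem 1 applies with $S=\emptyset$. Consequently $f_0=g_0=0$, and we obtain the following result.

**Theorem 2.** *Let $\mu,\nu$ be compactly supported distributions on opposite sides of the real axis. Then $q=\hat q$ if and only if $f=B_1/P_1$ and $g=B_2/P_2$, with polynomials satisfying (i) and (ii). In that case $q$ is an $N$-soliton solution, possibly with multiple poles.*

For example, let $\mu$ be a measure whose support is non-separating and has zero area. The reduction gives $f=B_1/P_1$ almost everywhere, so $\mu=\pi^{-1}\bar\partial f$ has finite support. Thus a gas with a nonzero integrable density on a smooth simple arc never admits the reduction, whatever $\nu$ is.

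If $\mu$ is a nonzero constant density on a Jordan domain, its exterior Cauchy transform must be rational, so the domain must be a quadrature domain. The shielding observed in [10] for special gases is therefore a necessary consequence of the nonlocal reduction.

We next specialize to the data of [13],
$$
\mu=\sum_{j=1}^Nc_j\delta_{k_j},\qquad
\nu=\sum_{l=1}^{\tilde N}\bar d_l\delta_{w_l},\qquad w_l=-\bar\lambda_l,
$$
with distinct points and nonzero constants. By (ii), $B_j$ and $P_j$ are coprime. So (i) says that $N=\tilde N$ and that each set of poles is invariant under $k\mapsto-\bar k$.

Write $k_{j^*}=-\bar k_j$ and $w_{l^*}=-\bar w_l$. We have
$$
B_1(k_j)=c_jP_1'(k_j),\qquad B_1^\sharp(k_j)=-(-1)^N\bar c_{j^*}P_1'(k_j),
$$
and similarly for $B_2$. Thus (ii) becomes
$$
c_j\bar c_{j^*}=\sigma\Big(\frac{P_2(k_j)}{P_1'(k_j)}\Big)^2,\qquad
\bar d_l\,d_{l^*}=\sigma\Big(\frac{P_1(w_l)}{P_2'(w_l)}\Big)^2. \tag{5.1}
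$$

For imaginary poles, (5.1) requires $\sigma=-1$ and is exactly (1.3). Hence (1.3) alone is necessary and sufficient, in agreement with the free choice of eigenvalues in [3]. Condition (1.4) arises in [13] because the determinants representing $q$ and $\hat q$ are required to agree up to sign, while proportionality is enough.

For $N=2$, take
$$
(b_1,b_2)=(-1,-2),\quad(\eta_1,\eta_2)=(1,3),\quad(|c_1|,|c_2|)=(8,15),\quad(|d_1|,|d_2|)=(3,10).
$$
These data satisfy (1.3) and violate (1.4). In the notation of [13], they give $\det\tilde\Omega=4\det\Omega$ and $\det\tilde\Omega^a=-4\det\Omega^a$, so that $q=\hat q$.

## 6. The number of solitons

Let $K_1,K_2$ be infinite non-separating compact sets on opposite sides of the real axis, at distance $\delta$. Their Zolotarev numbers are
$$
Z_n=\inf_F\frac{\max_{K_1}|F|}{\min_{K_2}|F|},
$$
where $F$ runs over the rational functions of degree at most $n$. Since $Z_{m+n}\le Z_mZ_n$, Fekete's lemma gives
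$$
h=\lim_{n\to\infty}\frac1n\log\frac1{Z_n}\in[0,\infty],\qquad Z_n\ge e^{-nh}\quad(n\ge1). \tag{6.1}
$$
Runge's theorem shows that $h>0$. By Gonchar's theorem [15], $h=1/\operatorname{cap}(K_1,K_2)$. The normalization is such that, for two continua, the region between them is conformally equivalent to $1<|\zeta|<e^h$. The proof below uses only (6.1).

For $N\ge1$, let $m_N$ be the infimum of $\|\mu\|\,\|\nu\|$ over complex measures on $K_1,K_2$ that satisfy $q=\hat q$ with degree $N$ in Theorem 2. If there are no such measures, put $m_N=\infty$.

**Theorem 3.** *For both signs of $\sigma$,*
$$
m_N\ge\frac{\delta^2}{e^2}\,(Z_0Z_1\cdots Z_{N-1})^{-2/N},\qquad
\liminf_{N\to\infty}\frac{\log m_N}{N}\ge h. \tag{6.2}
$$
*Moreover, $m_N\le CN^2e^{Nh}$, with $C$ depending only on $K_1,K_2$, in each of the following cases:*

*(A) $\sigma=-1$ and $K_1,K_2\subset i\mathbb R$;*

*(B) $\sigma=\pm1$, $N$ is even, and each $K_j=K_j^\sharp$ is disjoint from $i\mathbb R$.*

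*In these cases $N^{-1}\log m_N\to h$, along even $N$ in case (B).*

*Proof.* Let $X=\big(1/(z_i-\zeta_j)\big)_{i,j=1}^N$, with $z_i\in K_1$ and $\zeta_j\in K_2$. Cauchy's determinant formula is
$$
(\det X)^2=\frac{\prod_{i<j}(z_i-z_j)^2(\zeta_i-\zeta_j)^2}{\prod_{i,j}(z_i-\zeta_j)^2}. \tag{6.3}
$$

*An integral fixed by the reduction.* For reduced data of degree $N$, put
$$
J=\frac1{(N!)^2}\int(\det X)^2\prod_id\mu(z_i)\prod_jd\nu(\zeta_j).
$$
Let $k_j$ and $w_l$ be the zeros of $P_1$ and $P_2$, with multiplicity, and put $D=\prod_{j,l}(k_j-w_l)$. By (2.4), the measures can be replaced by contour integrals against $B_1/P_1$ and $B_2/P_2$. For simple zeros, residues and (6.3) give
$$
J=D^{-2}\prod_jB_1(k_j)\prod_lB_2(w_l). \tag{6.4}
$$
The contour integral and the right side are both continuous in the zeros. So (6.4) also holds for multiple zeros.

By (ii), $|B_1(k_j)B_1(-\bar k_j)|=|P_2(k_j)|^2$. The zeros are mirror symmetric, so multiplying over $j$ gives $\prod_j|B_1(k_j)|=|D|$. The same holds for $B_2$. Hence
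$$
|J|=1. \tag{6.5}
$$

*The lower bound.* We use the singular value argument of [16]. Let $F=p/s$ with $\deg p,\deg s\le n$, where $F$ has no poles on $K_1$ and no zeros on $K_2$. Then
$$
X_{ij}-\frac{F(z_i)}{F(\zeta_j)}X_{ij}
=\frac{s(z_i)p(\zeta_j)-p(z_i)s(\zeta_j)}{(z_i-\zeta_j)\,s(z_i)\,p(\zeta_j)}.
$$
This matrix has rank at most $n$, because its numerator divided by $z_i-\zeta_j$ is a polynomial of degree less than $n$ in $z_i$. The $(n+1)$-st singular value of $X$ is therefore at most $Z_n\|X\|\le Z_nN/\delta$. It follows that
$$
|\det X|\le(N/\delta)^NZ_0\cdots Z_{N-1}.
$$
Using (6.5) and $N^N/N!\le e^N$, we find
$$
1\le\big(e^2\delta^{-2}\|\mu\|\,\|\nu\|\big)^N(Z_0\cdots Z_{N-1})^2.
$$
This is the first inequality in (6.2). The second follows because (6.1) gives $2N^{-2}\sum_{n<N}\log(1/Z_n)\to h$.

*The upper bound.* We use extremal points of the type introduced by Bagby [17]. For a configuration $z_i,\zeta_i$, put $a(k)=\prod_i(k-z_i)/(k-\zeta_i)$.

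In case (A), choose a configuration that maximizes $|\det X|$. The maximum is positive, so the points are distinct. If $z_j$ is replaced by $z\in K_1$, (6.3) shows that $|\det X|$ is proportional to $|a(z)/(z-z_j)|$. Maximality gives
$$
|a'(z_j)|\ge\frac{\max_{K_1}|a|}{\operatorname{diam}K_1}.
$$

In case (B), consider configurations made of mirror pairs $z,-\bar z$. Maximize the product of $|\det X|$ and the distances within all the pairs, in both sets. Again the points are distinct. Put
$$
a_j(k)=\frac{a(k)}{(k-z_j)(k+\bar z_j)}.
$$
If the pair $z_j,-\bar z_j$ is replaced by $z,-\bar z$, the maximized quantity is proportional to $|(z+\bar z)a_j(z)|^2$. With $\varepsilon=\operatorname{dist}(K_1,i\mathbb R)$, maximality gives
$$
|a'(z_j)|=|(z_j+\bar z_j)a_j(z_j)|\ge\frac{2\varepsilon\max_{K_1}|a|}{(\operatorname{diam}K_1)^2}.
$$
In both cases the corresponding estimate holds for $1/a$ on $K_2$.

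Now take $k_j=z_j$ and $w_l=\zeta_l$. Equations (5.1) can be satisfied with
$$
|c_j|=\frac1{|a'(z_j)|},\qquad |d_l|=\frac1{|(1/a)'(\zeta_l)|}.
$$
In case (A), these are the conditions (1.3). In case (B), choose one constant in each pair with this modulus and determine the other from (5.1). The resulting data satisfy $q=\hat q$, and
$$
\|\mu\|\,\|\nu\|\le CN^2\,\frac{\min_{K_2}|a|}{\max_{K_1}|a|}\le\frac{CN^2}{Z_N}\le CN^2e^{Nh}.\qquad\blacksquare
$$

## Conclusions

The reduction of the cnNLS equation to the nNLS equation has been characterized for distributional Dbar data on disjoint compact sets satisfying the hypotheses of Theorem 1. The main step is that the diagonal factor relating the two eigenfunctions is rational. The reduction then becomes two divisibility conditions and one Cauchy integral relation. For data in opposite half-planes only finite multi-solitons remain, and their number obeys a sharp logarithmic bound. Overlapping or unbounded supports are not covered, and we have not determined which of the solutions are free of singularities.
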